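\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Finite torsors over klt threefold singularities]{On finite torsors over klt threefold singularities in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\reg}{\mathrm{reg}}
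\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that a Kawamata log terminal threefold singularity over an algebraically closed field of characteristic $p>41$ has a finite and linearly reductive local fundamental group scheme. More precisely, all torsors under finite group schemes over its regular locus extend across the singularities after one finite linearly reductive cover. No $F$-purity is assumed. We also show that the Nori fundamental group scheme of the smooth locus of a log del Pezzo surface is finite and linearly reductive if $p>5$, and that the latter bound is optimal.
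\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finiteness of the local fundamental group is a basic property of complex klt singularities (see \cite{Xu14,Bra21}).
In characteristic $p>0$ the \'etale fundamental group sees only part of the corresponding problem, because it ignores torsors under non-reduced group schemes.
These are accounted for by Nori's fundamental group scheme \cite{Nor82}, a local version of which was introduced by Esnault and Viehweg \cite{EV10}.
In small characteristic, local torsors behave badly already on rational double points (see \cite{LMM21}).

For strongly $F$-regular singularities the problem is now well understood.
The local \'etale fundamental group is finite by \cite{CST18}.
Carvajal-Rojas \cite{CR22} constructed a finite cover on which torsors with solvable neutral component extend, and asked whether solvability can be dropped.
Vial \cite{Via26b} has recently shown that it can, and that the stabilisers of quasi-torsors over splinters are linearly reductive.

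These arguments rest on splittings and on the $F$-signature.
They do not cover klt threefolds, which can fail to be $F$-pure in arbitrarily large characteristic (see \cite{CTW18}).
For klt threefolds in characteristic $p>5$, Carvajal-Rojas and St\"abler \cite{CS20}, extending work of Xu and Zhang \cite{XZ19}, proved that the local \'etale fundamental group is finite of order prime to $p$ and that unipotent torsors extend.
To our knowledge, the case of arbitrary finite group schemes has remained open, even for $p\gg0$.
We settle it for $p>41$.

\begin{thm}[Theorem \ref{t-torsors}]\label{t-intro}
Let $k$ be an algebraically closed field of characteristic $p>41$.
Let $R$ be the henselian local ring of a klt threefold pair $(X,\Delta)$ over $k$ at a closed point, and let $U$ be the regular locus of $\Spec R$.
Then there exist a finite linearly reductive $k$-group scheme $\Pi$ and a $\Pi$-torsor $P\to U$ with the following properties.
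\begin{enumerate}
\item The finite $R$-algebra $R^\star=H^0(P,\MO_P)$ is local, and $\Pi$ fixes its closed point.
\item Let $Q$ be a torsor under a finite $k$-group scheme $G$ over a big open subset of $U$. Then the pull-back of $Q$ along $P\to U$ extends to a $G$-torsor over $\Spec R^\star$.
\item For $Q$ as in (2), the stabiliser in $G$ of any closed point of $\Spec H^0(Q,\MO_Q)$ is a quotient of $\Pi$.
\end{enumerate}
\end{thm}

By (1) and (3), $\Pi$ is the largest stabiliser that occurs. It is therefore determined by $R$ up to isomorphism, and it is what we call the local fundamental group scheme.
As an application, a finite group scheme acting freely in codimension one on a normal threefold with klt quotient has linearly reductive stabilisers (Corollary \ref{c-quot}).

The same methods give a global statement in dimension two.
Over $\mathbb C$, the smooth locus of a klt del Pezzo surface has finite fundamental group (see \cite{GZ95,KM99}).
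The analogue for Nori's group scheme is known for globally $F$-regular varieties by \cite{Via26a}, but log del Pezzo surfaces need not be globally $F$-split (\cite{CTW18}).

\begin{thm}[Theorem \ref{t-dP}]\label{t-intro-dP}
Let $(E,B)$ be a log del Pezzo pair over an algebraically closed field of characteristic $p>5$.
Then the Nori fundamental group scheme of the smooth locus of $E$ is finite and linearly reductive.
\end{thm}

We deduce Theorem \ref{t-intro} from the following splitting theorem, whose proof takes up most of the article.

\begin{thm}[Theorem \ref{t-split}]\label{t-intro-split}
Let $k$ and $R$ be as in Theorem \ref{t-intro}.
A vector bundle on a big open subset of $\Spec R$ which is trivialised by a power of the Frobenius morphism is a direct sum of line bundles.
\end{thm}

\begin{remark}
Theorems \ref{t-intro} and \ref{t-intro-dP} are false for $p\le5$ (Example \ref{e-small}).
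We do not know whether Theorems \ref{t-intro} and \ref{t-intro-split} hold for $7\le p\le41$.
The bound $p>41$ is needed only to apply the extension theorem for one-forms of Kawakami and Sato (Theorem \ref{t-KS}) at the end of the proof of Proposition \ref{p-forms}.
\end{remark}

\begin{remark}
Theorem \ref{t-intro} concerns torsors defined over $R$.
In contrast with \cite[Theorem C]{Via26b}, it makes no claim on the singularities of $R^\star$, or on torsors defined only over a big open subset of $\Spec R^\star$.
\end{remark}

\subsection{Sketch of the proof}
We prove Theorem \ref{t-intro-split} first for graded modules on cones, and then lift the splitting to $R$.
As in \cite{HW19,Ber21,CS20}, we extract a surface of del Pezzo type over the closed point.
Its valuation degenerates $R$ to an orbifold cone $A$ over a log del Pezzo surface (Proposition \ref{p-degen}; cf.\ \cite{LX20} in characteristic zero).

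Cones are treated in Section \ref{s-cones}.
We show that $A$ has no one-forms of negative degree, even after twisting by a torsion divisor class (Proposition \ref{p-forms}).
Together with duality and the negativity of the canonical class, this implies that graded Frobenius-trivial modules form a semisimple Tannakian category.
Nagata's theorem then splits them into modules of rank one (Theorem \ref{t-graded}).

In Section \ref{s-local} we take a Frobenius-trivial $R$-module $M$.
The difficulty is that the degeneration of $M$ need not, a priori, be Frobenius-trivial.
By induction, the Frobenius pull-back of $M$ is a sum of modules of rank one.
A pole of its canonical connection along the central fibre would then produce a twisted one-form of negative degree on $A$.
So there is no pole, and $M$ degenerates to a graded Frobenius-trivial module.
The same holds for $\End(M)$, which allows us to lift idempotents from the cone.

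\section{Preliminaries}

\subsection{Notation}
\begin{enumerate}
\item Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $F$ is the absolute Frobenius morphism, and $q=p^e$. Torsors are taken in the fppf topology. For singularities of pairs we follow \cite{Kol13}.
\item An open subset is \emph{big} if its complement has codimension at least two. We write $M^{**}$ for the reflexive hull of $M$.
\item A \emph{klt threefold singularity} is the henselisation $\MO_{X,x}^h$, where $(X,\Delta)$ is a three-dimensional klt pair over $k$ with $\Delta\ge0$, and $x$ is a closed point.
\item A \emph{log del Pezzo pair} is a projective klt surface pair $(E,B)$ with $B\geq 0$ and $-(K_E+B)$ ample. The surface $E$ is then rational and $\Q$-factorial. If $\nu\colon E\to E'$ is a birational morphism onto a normal projective surface, then $(E',\nu_*B)$ is log del Pezzo and $\nu_*$ preserves ampleness. By the MMP for surfaces (\cite{Tan18}), any big $\Q$-divisor on $E$ has ample push-forward to some such $E'$.
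\item Let $D$ be a $\Q$-divisor, and let $m_C$ be the denominator of its coefficient along a prime divisor $C$. We set $\Delta_D=\sum_C(1-1/m_C)C$.
\item We use Nagata's theorem (\cite[IV, \S3, 3.6]{DG70}): a finite $k$-group scheme $G$ is linearly reductive if and only if $G^0$ is diagonalisable and $G/G^0$ has order prime to $p$.
\end{enumerate}

\subsection{Vanishing, extension and \'etale covers}
We state the main results we need from the literature.

\begin{thm}\label{t-surf}
Assume $p>5$ and let $(E,B)$ be a log del Pezzo pair.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{ABL22})} If $B'\ge0$, $(E,B')$ is klt and $D$ is a Weil divisor with $D-(K_E+B')$ ample, then $H^1(E,D)=0$.
\item \textup{(\cite[Theorem 3.1]{HX15})} If $0\le B'\le B$ has coefficients of the form $1-1/m$, then $(E,B')$ is locally strongly $F$-regular.
\item \textup{(\cite[Theorem 1.1]{Kaw22})} If $D$ is a Weil divisor with $-D$ ample, then $H^0(E,(\Omega_E\otimes\MO_E(D))^{**})=0$.
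\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem A and \S1.1]{KS25}}]\label{t-KS}
Let $Z$ be a variety over $k$. Assume that $Z$ is strongly $F$-regular, or that $Z$ is a klt threefold and $p>41$.
Let $Z'\to Z$ be a proper birational morphism with $Z'$ normal.
Then every section of $\Omega_Z^{**}$ has at most logarithmic poles along the exceptional prime divisors of $Z'$.
\end{thm}

\begin{thm}[{\cite[Theorems A and B]{CS20}}]\label{t-CS}
Assume $p>5$. Let $U$ be a big open subset of the spectrum of a klt threefold singularity, or of a klt log Fano threefold. Then $\pi_1^{\text{\'et}}(U)$ is finite of order prime to $p$.
\end{thm}

\subsection{Frobenius-trivial modules}\label{ss-Ftriv}
Let $R$ be an $F$-finite Noetherian normal domain over $k$ with fraction field $K$.

\begin{definition}
A \emph{$q$-trivial module} of rank $r$ is an $R$-module
\[M=V\cap(R^{1/q})^r,\]
where $V\subset(K^{1/q})^r$ is a $K$-subspace of dimension $r$, such that $M_\fp$ generates $(R_\fp^{1/q})^r$ over $R_\fp^{1/q}$ for every prime $\fp$ of height one.
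If $R$ is $\Z$-graded, we grade $(R^{1/q})^r$ by $\frac1q\Z$, with the standard basis in degree zero. We call $M$ \emph{graded} if it is a graded submodule.
\end{definition}

Such a module is reflexive, and $(M\otimes R^{1/q})^{**}=(R^{1/q})^r$.
Conversely, if $\mathcal V$ is a vector bundle on a big open subset, then a trivialisation of $F^{e*}\mathcal V$ makes $H^0(\mathcal V)$ a $q$-trivial module.
The following properties are checked in codimension one.

\begin{enumerate}
\item[(F1)] For $q$-trivial $M_1$ and $M_2$, the module $\Hom(M_1,M_2)$ consists of the matrices over $R^{1/q}$ that map $V_1$ into $V_2$. It is again $q$-trivial.
\item[(F2)] Suppose $q\geq p$. Let $V^p$ be the image of $V$ under the coordinatewise $p$-th power, and put $V'=K\cdot V^p\simeq K\otimes_{K^p}V^p$. Then
\[F^{[*]}M:=(F^*M)^{**}=V'\cap(R^{p/q})^r\]
is $(q/p)$-trivial. The canonical connection $\nabla=d\otimes1$ on $V'$ has kernel $V^p$, and it maps $F^{[*]}M$ into $(F^{[*]}M\otimes\Omega_R)^{**}$.
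\item[(F3)] If $R$ is local, a decomposition $M=\bigoplus M_i$ induces a decomposition of $(R^{1/q})^r$ into free summands. So the $M_i$ are $q$-trivial after a change of basis.
\item[(F4)] The $q$-trivial modules of rank one are the modules $Kf^{1/q}\cap R^{1/q}$, where $f\in K^\times$ and $\dv f$ is divisible by $q$. Their classes $[\frac1q\dv f]$ are exactly the $q$-torsion elements of $\Cl(R)$.
\end{enumerate}

\begin{lem}\label{l-inf}
Let $Q\to U$ be a torsor under an infinitesimal group scheme $G$, with $U$ reduced. Then the vector bundles associated to representations of $G$, including the direct image of $\MO_Q$, are trivialised by a power of Frobenius.
\end{lem}

\begin{proof}
Choose $q$ such that $q$-th powers vanish on the augmentation ideal of $k[G]$. The $q$-th power of a local function $f$ on $Q$ is then invariant. Hence $f\mapsto(f^q)^{1/q}$ is a section of $Q$ over $U^{1/q}$.
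\end{proof}

\subsection{Degeneration to a del Pezzo cone}\label{ss-cones}
For a $\Q$-divisor $H$ on a normal projective surface $E$, put
\[R(E,H)=\bigoplus_{n\ge0}H^0(E,\fl{nH})\,T^n\subset k(E)[T].\]

\begin{definition}
A \emph{del Pezzo cone} is a ring $A=R(E,H)$ such that $H$ is ample and $(E,B)$ is log del Pezzo for some $B\ge\Delta_H$.
\end{definition}

We recall some facts from \cite{Dem88,Wat81}.
The ring $A$ is normal and finitely generated, with fraction field $k(E)(T)$.
Let $\fn$ be its irrelevant ideal. The punctured spectrum of $A$ is
\[Z^\circ=\Spec_E\bigoplus_{n\in\Z}\MO_E(\fl{nH})T^n.\]
Write $H=\sum h_CC$ and let $m_C$ be the denominator of $h_C$.
The homogeneous primes of height one correspond to the curves $C\subset E$, and have valuations $\varphi T^n\mapsto m_C(\ord_C\varphi+nh_C)$.
The other primes of height one come from $k(E)[T^{\pm1}]$.

Let $\Div_H$ be the group of $\Q$-divisors whose coefficient along each $C$ lies in $\frac1{m_C}\Z$.
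Note that $\{D\}\le\Delta_D\le\Delta_H$ for $D\in\Div_H$.
The $\Z$-graded reflexive modules of rank one are, up to isomorphism,
\[A(D)=\bigoplus_{n\in\Z}H^0(E,\fl{D+nH})T^n,\qquad D\in\Div_H.\]
Reflexive tensor products correspond to sums of divisors, and $\omega_A=A(K_E+\Delta_H)$.
The group $\Cl(A)$ is the quotient of $\Div_H$ by $H$ and the principal divisors. It is finitely generated because $E$ is rational.
Finally, if $\mathcal N$ is the sheaf on $E$ associated to a graded reflexive module $N$, then $H^0(E,\mathcal N)=N_0$ and $H^1(E,\mathcal N)=H^2_\fn(N)_0$.

\begin{proposition}\label{p-degen}
Assume $p>5$ and let $R$ be a klt threefold singularity.
There is a discrete valuation $v$ centred at the closed point of $R$ such that
\[\MR=\bigoplus_{n\in\Z}\{f\in R\mid v(f)\ge n\}\,t^{-n}\]
is a finitely generated $R$-algebra and $\MR/t\MR$ is a del Pezzo cone.
\end{proposition}

\begin{proof}
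Write $R=\MO_{X,x}^h$ with $X$ affine.
By \cite[Proposition 2.15]{GNT19}, there are a projective birational morphism $g\colon Y\to X$ and a $\Q$-factorial plt pair $(Y,\Delta_Y)$ with the following properties: $S=g^{-1}(x)_{\rm red}$ is a component of $\fl{\Delta_Y}$, the divisor $-S$ is $g$-nef, and $-(K_Y+\Delta_Y)$ is $g$-ample.
The surface $S$ is normal and $-S$ is $g$-semi-ample (\cite[Theorems 2.11 and 2.9]{GNT19}).
By adjunction, $(S,B_S)$ is log del Pezzo for $B_S=\Diff_S(\Delta_Y-S)$.

Choose $u\in k(Y)$ with $\ord_Su=1$, and set $D=\dv u-S$ and $H_S=D|_S$.
We claim that $\Delta_{H_S}\le B_S$, and that for $n\ge0$ the map $f\mapsto(f/u^n)|_S$ gives an exact sequence
\begin{equation}\label{e-restr}
0\to\MO_Y(-(n+1)S)\to\MO_Y(-nS)\to\MO_S(\fl{nH_S})\to0.
\end{equation}
The cokernel of the first map is a divisorial sheaf on $S$ by \cite[Corollary 3.7]{HW19}.
So we may localise $Y$ at the generic point of a curve $C\subset S$.
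Let $h$ and $\delta<1$ be the coefficients of $C$ in $H_S$ and $\Diff_S(0)$.
Take a log resolution $\mu\colon W\to Y$ of $S$ and $D$ on this surface germ, and write $K_W+S_W+\Theta=\mu^*(K_Y+S)$.
The divisor $D_n=\ce{n\mu^*D-\Theta}$ satisfies
\[D_n-S_W=K_W+\ce{\mu^*(nD-K_Y-S)}.\]
Relative Kawamata--Viehweg vanishing for surfaces (\cite[Theorem 3.3]{Tan18}) gives $R^1\mu_*\MO_W(D_n-S_W)=0$.
Thus all sections of $D_n|_{S_W}=\ce{nh-\delta}C$ lift to sections of $\mu_*D_n=nD$.
Sections of $nD$ restrict to sections of $\fl{nh}C$, so $\ce{nh-\delta}\le\fl{nh}$. Equality holds because $\delta<1$.
This proves surjectivity in \eqref{e-restr}. It also gives $\{nh\}\le\delta$ for all $n$, and the claim follows.

Next we show that $R^1g_*\MO_Y(-nS)$ vanishes at $x$ for all $n\ge1$, arguing as in \cite{HW19} and \cite[Theorem 3.5]{Ber21}.
Let $\phi\colon Y\to Y'$ be the contraction over $X$ defined by $-S$.
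A multiple of $S$ is a pull-back by the birational morphism $\phi$, so $S$ is not $\phi$-exceptional.
After shrinking $X$, the fibres of $\phi$ therefore have dimension at most one.
For such a contraction, \cite[Proposition 2.8]{Ber21} gives $R^1\phi_*\MO_Y(-nS)=0$ near $\phi(S)$ for all $n>0$.
Serre vanishing on $Y'$ now gives the assertion for $n$ large and divisible.
Moreover $H^1(S,\fl{nH_S})=0$ for $n\ge0$, by Theorem \ref{t-surf}(1) applied with $B'=B_S-\{nH_S\}$.
We conclude by \eqref{e-restr} and descending induction on $n$.

It follows that the ideals $\mathfrak a_n=H^0(Y,\MO_Y(-nS))$ have associated graded ring $R(S,H_S)$.
The divisor $H_S$ is semi-ample and big. So $H_S=\nu^*H$ for a birational contraction $\nu\colon S\to E$ and an ample $\Q$-divisor $H$.
As $\Delta_H\le\nu_*B_S$, the ring $R(S,H_S)=R(E,H)$ is a del Pezzo cone.
The algebra $\bigoplus\mathfrak a_n$ is finitely generated because $-S$ is $g$-semi-ample.
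Hence the ideals $\mathfrak a_nR$ form a separated filtration of $R$ with the same associated graded ring. This ring is a domain, so the filtration is defined by a valuation.
\end{proof}

\section{Frobenius-trivial modules on del Pezzo cones}\label{s-cones}

The goal of this section is the graded version of Theorem \ref{t-intro-split}.
Subsection \ref{ss-van} contains the vanishing results, and Subsection \ref{ss-graded} the splitting theorem.
We fix a del Pezzo cone $A=R(E,H)$ with boundary $B$, and we assume
\begin{equation}\label{e-char}
p>41,\qquad\text{or}\qquad p>5\ \text{ and }\ \Delta_H=0.
\end{equation}

A graded $q$-trivial module $L$ of rank one is concentrated in a single coset of $\Z$ in $\frac1q\Z$.
Let $s$ belong to this coset, and write $L(s)_n=L_{s+n}$.
The $q$-th reflexive power of $L$ is $A$ as a graded module, so
\begin{equation}\label{e-shift}
L(s)\simeq A(D_s)\quad\text{with } D_s\in\Div_H,\quad D_s\sim_\Q sH.
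\end{equation}

\subsection{Vanishing on del Pezzo cones}\label{ss-van}

\begin{lem}\label{l-KVV}
Let $D\in\Div_H$. If $D$ is nef or $-D$ is ample, then $H^1(E,\fl D)=0$.
In particular, $H^2_\fn(L)=0$ for every graded $q$-trivial module $L$ of rank one, and $A$ is Cohen--Macaulay.
\end{lem}

\begin{proof}
If $D$ is nef, apply Theorem \ref{t-surf}(1) with $B'=B-\{D\}$.
If $-D$ is ample, apply it to $K_E-\fl D$ with $B'=\{D\}$ and use Serre duality.
The last assertion follows from \eqref{e-shift}.
\end{proof}

Although $A$ need not be $F$-pure, it is strongly $F$-regular away from the vertex.

\begin{lem}\label{l-SFR}
For $D\in\Div_H$, the variety
\[Z_D=\Spec_E\bigoplus_{a,n\in\Z}\MO_E(\fl{aD+nH})\,T_1^aT^n\]
is strongly $F$-regular. The same holds for $Z^\circ$.
\end{lem}

\begin{proof}
We work over a small affine open subset of $E$.
Let $c\neq0$ be a function vanishing on the singular locus and on the supports of $D$ and $H$.
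By Theorem \ref{t-surf}(2), for some $q=p^e>1$ there is a map $\varphi\colon F^e_*\MO_E(\ce{q\Delta_H})\to\MO_E$ with $\varphi(c)=1$. Extend it to $k(E)$.
For $D'\in\Div_H$ we have $\fl{qD'}\le q\fl{D'}+\ce{q\Delta_H}$, so $\varphi$ sends $\MO_E(\fl{qD'})$ into $\MO_E(\fl{D'})$.

Define $F^e_*\MO_{Z_D}\to\MO_{Z_D}$ by $fT_1^{qa}T^{qn}\mapsto\varphi(f)T_1^aT^n$, and by zero in the other degrees.
This map sends $c$ to $1$, and $Z_D$ is regular where $c\ne0$.
Hence $Z_D$ is strongly $F$-regular by \cite[Theorem 3.3]{HH89}.
Omitting $T_1$ gives the proof for $Z^\circ$.
\end{proof}

\begin{proposition}\label{p-forms}
Let $D\in\Div_H$ with $-D$ ample. Then the degree zero part of $(A(D)\otimes\Omega_A)^{**}$ vanishes.
\end{proposition}

\begin{proof}
An element of degree zero is a rational form $\sigma=\alpha+\varphi\,dT/T$, with $\alpha\in\Omega_{k(E)}$ and $\varphi\in k(E)$.
Let $f\colon\widetilde E\to E$ be a log resolution of $(E,\Delta_H)$. Let $\Sigma$ be the reduced divisor formed by the exceptional curves and the strict transform of $\Delta_H$.

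\smallskip
\emph{Step 1: $\varphi=0$, and $\alpha$ is a section of $\Omega_{\widetilde E}(\log\Sigma)(\fl{f^*D})$.}
The form $T_1\sigma$ is regular on the preimage in $Z_D$ of the smooth locus of $Z^\circ$.
This preimage is big, because its complement lies over finitely many points of $E$.
Define $Z'\to\widetilde E$ in the same way as $Z_D$, using $f^*D$ and $f^*H$.
Then $Z'$ is normal and $Z'\to Z_D$ is birational. It is also proper, as both varieties are finite over the $\mathbb G_m^2$-torsors defined by Cartier multiples of $D$ and $H$.

Let $C\subset\widetilde E$ be a curve, with coefficients $d$ and $h$ in $f^*D$ and $f^*H$.
Up to a positive factor, the prime divisor $C'\subset Z'$ over $C$ has valuation
\[w(\psi T_1^aT^n)=\ord_C\psi+ad+nh.\]
By Lemma \ref{l-SFR} and Theorem \ref{t-KS}, the form $T_1\sigma$ is logarithmic along $C'$.
Let $\eta_1,\eta_2$ be a basis of $\Omega_{\widetilde E}(\log C)$ at the generic point of $C$.
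The logarithmic forms along $C'$ are generated by the logarithmic differentials of the homogeneous elements $\psi T_1^aT^n$.
They therefore lie in the $\MO_{Z',C'}$-span of $\eta_1,\eta_2,dT_1/T_1,dT/T$.
Writing $\alpha=\alpha_1\eta_1+\alpha_2\eta_2$, we obtain
\[\ord_C\alpha_i+d\ge0,\qquad\ord_C\varphi+d\ge0.\]
In particular $\varphi\in H^0(E,\fl D)=0$.
If $C\not\subset\Sigma$, then $d$ and $h$ are integers and $Z^\circ\to E$ is smooth over the generic point of $f(C)$.
In that case the regularity of $\sigma=\alpha$ says that $\alpha$ is a section of $\Omega_{\widetilde E}(dC)$ along $C$.

\smallskip
\emph{Step 2: removing poles.}
Let $C$ be the strict transform of a component of $\Delta_H$ whose coefficient in $D$ is an integer.
Then $C$ is not a component of $\{f^*D\}$, so $\fl{f^*D}\cdot C\le f^*D\cdot C<0$.
The residue of $\alpha$ along $C$ is a section of $\MO_C(\fl{f^*D})$, and hence it vanishes.
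We conclude that
\begin{equation}\label{e-alpha}
\alpha\in H^0\big(E,(\Omega_E(\log\ce{\Delta_D})\otimes\MO_E(\fl D))^{**}\big).
\end{equation}
If $\Delta_H=0$, then $\alpha=0$ by Theorem \ref{t-surf}(3). So we may assume $p>41$.

\smallskip
\emph{Step 3: $\alpha=0$.}
From now on we use only \eqref{e-alpha}, the ampleness of $-D$, and the inequality $\Delta_D\le B$.
These conditions are preserved by birational contractions of $E$.
After running a $(K_E+B)$-MMP, we may assume that $E$ is a Mori fibre space.

Suppose that the base is a curve, and let $\ell\simeq\mathbb P^1$ be a general fibre.
Since $\Delta_D\cdot\ell<2$, we have $\ce{\Delta_D}\cdot\ell\le3<p$. So $\ell$ meets $\ce{\Delta_D}$ transversally.
The restriction to $\ell$ of the sheaf in \eqref{e-alpha} is then an extension of line bundles of degrees
\[\fl D\cdot\ell<0\qquad\text{and}\qquad(K_E+\ce D)\cdot\ell\le(K_E+\Delta_D+D)\cdot\ell<0.\]
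Hence $\alpha=0$.

Suppose now that $\rho(E)=1$. Then $K_E+\Delta_D\sim_\Q aD$ with $a>0$.
The threefold $Z=\Spec R(E,-D)$ has finite class group, and we check that it is klt.
Let $f\colon\widetilde E\to E$ be a log resolution of $(E,\Delta_D)$, with reduced boundary $\Sigma$. Consider the proper birational morphism
\[Z^+=\Spec_{\widetilde E}\bigoplus_{n\ge0}\MO_{\widetilde E}(\fl{-nf^*D})T^n\longrightarrow Z.\]
The zero section $E_0$ and the divisors $C'$ over the components $C$ of $\Sigma$ form a toroidal boundary on $Z^+$.
Choose a rational two-form $\theta$ with divisor $K_E$, and write $b(K_E+\Delta_D-aD)=\dv\psi$ with $b>0$ sufficiently divisible.
Then $\psi^{-1}T^{ab}(\theta\wedge dT/T)^{\otimes b}$ generates $\MO_Z(bK_Z)$.
It follows that $E_0$ has log discrepancy $a$ over $Z$. Similarly, the log discrepancy of $C'$ is that of $C$ over $(E,\Delta_D)$, multiplied by the denominator of the coefficient of $C$ in $f^*D$.
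All these numbers are positive, so $Z$ is klt.

The form $T^{-1}\alpha$ is regular in codimension one on $Z$.
This is immediate from \eqref{e-alpha}, except along the divisor over a curve $C$ whose coefficient $d$ in $D$ is not an integer.
There the functions $T^{-1}\alpha_i$ vanish, since $\ord_C\alpha_i+d\ge\{d\}>0$, while the forms $\eta_i$ have at most simple poles.
By Theorem \ref{t-KS}, the form $T^{-1}\alpha$ is logarithmic along $E_0=\{T=0\}$.
As $\alpha\in\Omega_{k(E)}$, this forces $\alpha=0$.
\end{proof}

\subsection{Splitting of graded modules}\label{ss-graded}
The Tannakian category in the next proof is a graded variant of the one studied by Mehta and Subramanian \cite{MS08}.

\begin{thm}\label{t-graded}
Under assumption \eqref{e-char}, every graded $q$-trivial $A$-module is a direct sum of graded $q$-trivial modules of rank one.
\end{thm}

\begin{proof}
\emph{Step 1: we may assume that $-(K_E+\Delta_H)$ is ample.}
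This divisor is big, so it becomes ample after a birational contraction $\nu\colon E\to E'$.
The ring $A'=R(E',\nu_*H)$ is a del Pezzo cone with $\Delta_{\nu_*H}=\nu_*\Delta_H$.
It has the same fraction field as $A$, and each of its localisations at a prime of height one is also one of $A$.
So if $V$ defines a graded $q$-trivial module over $A$, it defines one over $A'$.
By (F1), the endomorphisms of degree zero of both modules are the matrices over $k$ preserving $V$.
Thus one module splits if and only if the other does.

We now use induction on $q$, the case $q=1$ being trivial.

\smallskip
\emph{Step 2: $H^2_\fn(N)_0=0$ for every graded $q$-trivial module $N$.}
Put $J=\Hom(N,\omega_A)$.
Since $N$ is reflexive, the complex $\mathbf R\Hom(N,\omega_A)$ has only two cohomology modules: $J$, and the module $\Ext^1(N,\omega_A)$, which has finite length.
By local duality, the local cohomology of this complex is concentrated in degree three.
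Hence $H^2_\fn(J)_0\simeq\Ext^1(N,\omega_A)_0$, which is dual to $H^2_\fn(N)_0$.

Put $J'=(F^*J)^{**}$.
By induction $F^{[*]}N$ is a sum of graded modules of rank one, and so is $J'$.
By \eqref{e-shift}, the summands of $J'$ lying in integral degrees have the form $A(D_i)$ with $D_i\sim_\Q p(K_E+\Delta_H)$. In particular $-D_i$ is ample.
The sequence
\[0\to J\to J'\xrightarrow{\ \nabla\ }(J'\otimes\Omega_A)^{**}\]
is exact, as one checks in codimension one. Its first map is $p$-linear and multiplies degrees by $p$.
Taking degree zero parts gives an exact sequence of sheaves $0\to\mathcal J\to F_*\mathcal J'\to F_*\mathcal J''$ on $E$.
We have $H^0(\mathcal J'')=0$ by Proposition \ref{p-forms}, and $H^1(\mathcal J')=0$ by Lemma \ref{l-KVV}.
Therefore $H^2_\fn(J)_0=H^1(\mathcal J)=0$.

\smallskip
\emph{Step 3: semisimplicity.}
Let $\mathcal C$ be the category of graded $q$-trivial modules $N\subset W\otimes_kA^{1/q}$, where $W$ is a finite-dimensional vector space. Morphisms are homomorphisms of degree zero. By (F1) they are induced by linear maps of the spaces $W$.
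Over the smooth locus $Z_\reg$ of $\Spec A$, Frobenius is faithfully flat. So $N$ is a vector bundle there, and an object of $\mathcal C$ is the same as a homogeneous descent datum on $W\otimes\MO_{Z_\reg}^{1/q}$.
Kernels, cokernels, tensor products and duals inherit such data.
Thus $\mathcal C$ is a neutral Tannakian category with fibre functor $N\mapsto W$. Its functor to graded vector bundles on $Z_\reg$ is an exact, fully faithful tensor functor.

Let $0\to N\to N'\to A\to0$ be exact in $\mathcal C$.
By Lemma \ref{l-SFR}, the map $A\to A^{1/q}$ splits locally on $Z^\circ$.
A local splitting exhibits each object $N$ as a direct summand of
\begin{equation}\label{e-summand}
(N\otimes A^{1/q})^{**}=W\otimes A^{1/q},
\end{equation}
functorially in $N$.
Hence our sequence is an exact sequence of sheaves on $Z^\circ$.
By Step 2, the section $1\in A_0$ lifts to $N'_0$, and the sequence splits.
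Since $\mathcal C$ is rigid, it is semisimple.

\smallskip
\emph{Step 4: conclusion.}
Let $G\subset\mathrm{GL}(W)$ be the Tannaka group of the subcategory generated by an object $N$. It is linearly reductive by Step 3.
The Frobenius twist of a representation is the image of the map from its symmetric tensors of degree $p$ to its $p$-th symmetric power.
On vector bundles, the same construction gives the Frobenius pull-back.
So the $e$-th Frobenius twist of $W$ corresponds to $(F^{e*}N)^{**}=A^r$, and it is a trivial representation.
Thus $G$ is infinitesimal.
By Nagata's theorem it is diagonalisable, and $W$ is a sum of characters.
\end{proof}

\begin{cor}\label{c-coker}
If $N\subset(A^{1/q})^r$ is a graded $q$-trivial module, then $(A^{1/q})^r/N$ is a reflexive $A$-module.
\end{cor}

\begin{proof}
By \eqref{e-summand}, the quotient is locally on $Z^\circ$ a direct summand of a reflexive module.
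It has depth at least two at $\fn$, because $H^2_\fn(N)=0$ by Theorem \ref{t-graded} and Lemma \ref{l-KVV}.
\end{proof}

\section{Finite torsors in large characteristic}\label{s-local}

In Subsections \ref{ss-spec} and \ref{ss-split} we pass from the cone to the singularity and prove Theorem \ref{t-intro-split}.
Theorems \ref{t-intro} and \ref{t-intro-dP} are then proved in Subsections \ref{ss-torsors} and \ref{ss-dP}.
Until the last subsection, $p>41$ and $R$ is a klt threefold singularity with fraction field $K$.
We fix $v$, $\MR$ and $A=\MR/t\MR$ as in Proposition \ref{p-degen}, with $\deg t=-1$.

\subsection{Specialisation to the cone}\label{ss-spec}
Extend $v$ to $K^{1/q}$, and to vectors by taking the minimum over the coordinates.
Put $\tau=t^{1/q}$. With $s$ running over $\frac1q\Z$, we have a finite extension of normal graded rings
\begin{align*}
\MR_q:=\MR[\tau]&=\textstyle\bigoplus_s\{f\in R\mid v(f)\ge s\}t^{-s}\\
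\subset\ \MR^{1/q}&=\textstyle\bigoplus_s\{f\in R^{1/q}\mid v(f)\ge s\}t^{-s}.
\end{align*}
Modulo $\tau$ it becomes $A\subset A^{1/q}$.
For a $q$-trivial module $M=V\cap(R^{1/q})^r$, define the Rees module
\[\MM=\textstyle\bigoplus_s\{m\in M\mid v(m)\ge s\}t^{-s}=K(\tau)V\cap(\MR^{1/q})^r.\]
It is a saturated $\MR_q$-submodule of rank $r$, and hence it is reflexive.
We set
\[\gr M=\MM/\tau\MM\subset(A^{1/q})^r.\]

\begin{definition}
We call $M$ \emph{tame} if $\gr M$ spans $\Frac(A^{1/q})^r$ over $\Frac(A^{1/q})$.
\end{definition}

Tameness is unaffected by a change of basis of $(R^{1/q})^r$. Modules of rank one are always tame.

\begin{proposition}\label{p-spec}
If $M$ is tame, then $\gr M$ is a graded $q$-trivial $A$-module of rank $r$.
\end{proposition}

\begin{proof}
Put $\mathcal Q=(\MR^{1/q})^r/\MM$.
Let $\fp$ be a prime of $A$ of height one, viewed as a prime of $\MR_q$.
The ring $(\MR_q)_\fp$ is regular of dimension two, so $\MM_\fp$ is free.
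The determinant of a basis is an element of $(\MR^{1/q})_\fp$.
It is a unit at $(\tau)$ by tameness, and at the other primes of height one because $M$ is $q$-trivial.
Hence it is a unit, and a basis of $\MM_\fp$ is also a basis of $(\MR^{1/q})^r_\fp$.

The ring $(\MR^{1/q})_\fp$ is Cohen--Macaulay, so it is free over $(\MR_q)_\fp$, with a basis containing $1$.
It follows that $\mathcal Q_\fp$ is free.
Therefore the saturation $N$ of $\gr M$ in $(A^{1/q})^r$ is a graded $q$-trivial module, and it agrees with $\gr M$ in codimension one.
It remains to prove that $\gr M=N$.

The $A$-module $\mathcal Q^{**}/\tau\mathcal Q^{**}$ is torsion-free.
By the above, the natural map from $(A^{1/q})^r$ induces a map
\[(A^{1/q})^r/N\longrightarrow\mathcal Q^{**}/\tau\mathcal Q^{**}\]
which is an isomorphism in codimension one.
Its source is reflexive by Corollary \ref{c-coker}, so it is an isomorphism.
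Thus $\mathcal Q^{**}=\mathcal Q+\tau\mathcal Q^{**}$.
The ring $\MR_q$ has a unique maximal homogeneous ideal, and this ideal contains $\tau$. The graded Nakayama lemma gives $\mathcal Q=\mathcal Q^{**}$.
So $(A^{1/q})^r/\gr M=\mathcal Q/\tau\mathcal Q$ is torsion-free, and $\gr M=N$.
\end{proof}

\begin{proposition}\label{p-tame}
Let $M$ be a $q$-trivial $R$-module, with $q\ge p$. If $F^{[*]}M$ is a direct sum of modules of rank one, then $M$ is tame.
\end{proposition}

\begin{proof}
Put $q'=q/p$, $\varpi=\tau^p$ and $\mathcal S=\MR_{q'}=\MR[\varpi]$.
Let $\MM'$ be the Rees module over $\mathcal S$ of the $q'$-trivial module $M'=F^{[*]}M$.
By (F3), we may assume that $M'=\bigoplus L_i$ is the decomposition along the coordinate axes.
Then $M'$ is tame. By Proposition \ref{p-spec}, $\gr M'=\bigoplus\gr L_i$ is a sum of graded $q'$-trivial modules of rank one.

The graded module $\Omega=\Omega_{\mathcal S/k[\varpi]}$ is finitely generated, because $\mathcal S$ is $F$-finite.
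It has generic rank three and $\Omega/\varpi\Omega=\Omega_A$. So it is free at all smooth points of $\Spec A$.
Extend the canonical connection $\nabla$ of (F2) linearly over $k(\varpi)$.
It preserves degrees, and it maps $\MM'$ into $\MM'\otimes\Omega$ at every prime of height one other than $\eta=\varpi\mathcal S$.
Let $n\ge0$ be the smallest integer such that
\[\varpi^n\nabla(\MM'_\eta)\subset(\MM'\otimes\Omega)_\eta.\]

We claim that $n=0$.
Let $\fp$ be a prime of $A$ of height one. The module $(\MM'\otimes\Omega)_\fp$ is free over $\mathcal S_\fp$, so it contains $\varpi^n\nabla(\MM'_\fp)$.
If $n>0$, the Leibniz term of $\varpi^n\nabla$ vanishes modulo $\varpi$.
We thus obtain an $A$-linear map
\[\gr M'\longrightarrow(\gr M'\otimes\Omega_A)^{**}\]
of degree $s=-n/q'<0$. It is non-zero by the minimality of $n$.
One of its entries is a non-zero element of degree $s$ in $(L\otimes\Omega_A)^{**}$, where $L=\Hom(\gr L_i,\gr L_j)$.
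By \eqref{e-shift} we have $L(s)\simeq A(D_s)$ with $-D_s$ ample.
This contradicts Proposition \ref{p-forms}, and the claim follows.

We finish with Cartier descent at $\eta$.
Choose $x_1,x_2,x_3\in\mathcal S_\eta$ whose differentials form a basis of $\Omega_\eta$, and let $\partial_1,\partial_2,\partial_3$ be the dual derivations.
The $x_i$ form a $p$-basis of $K(\varpi)$ over $K^p(\varpi)$.
So any $m\in\MM'_\eta$ can be written as
\[m=\sum_{a\in\{0,\dots,p-1\}^3}x^am_a,\qquad m_a\in K^p(\varpi)V^p.\]
By the claim, the operators $\nabla_{\partial_i}$ preserve $\MM'_\eta$.
Applying $\prod_i\nabla_{\partial_i}^{a_i}$ and using descending induction on $a$, we find that $m_a\in\MM'_\eta$ for all $a$.

Hence $\MM'_\eta$ has a basis contained in $K^p(\varpi)V^p$.
After multiplying by $p$-th powers of elements of $\mathcal S\setminus\eta$, we may take this basis in $\MM'$.
Its coordinatewise $p$-th roots then lie in $K(\tau)V\cap(\MR^{1/q})^r=\MM$.
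Since $M'$ is tame, their determinant is non-zero modulo $\tau$. Thus $M$ is tame.
\end{proof}

\subsection{The splitting theorem}\label{ss-split}

\begin{thm}\label{t-split}
Let $R$ be a klt threefold singularity in characteristic $p>41$.
Then every $q$-trivial $R$-module is a direct sum of modules of rank one.
\end{thm}

\begin{proof}
We use induction on $q$, the case $q=1$ being trivial.
By the induction hypothesis and Proposition \ref{p-tame}, all $q$-trivial modules are tame.
By (F3), it suffices to show that an indecomposable $q$-trivial module $M$ has rank $r=1$.

We apply Proposition \ref{p-spec} to $M$ and to $\End(M)\subset\mathrm{Mat}_r(R^{1/q})$.
The matrices in $\gr\End(M)$ preserve $\gr M$, so $\gr\End(M)\subset\End(\gr M)$.
Both modules are saturated of rank $r^2$ in $\mathrm{Mat}_r(A^{1/q})$, and hence they are equal.
In degree zero, this says that reduction modulo the maximal ideal of $R^{1/q}$ gives a surjective ring homomorphism
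\[\End(M)\longrightarrow\End(\gr M)_0.\]
The ring $\End(M)$ is local, because $R$ is henselian and $M$ is indecomposable.
So $\End(\gr M)_0$ has no non-trivial idempotents, and Theorem \ref{t-graded} gives $r=1$.
\end{proof}

Only finitely many summands can occur.

\begin{lem}\label{l-Cl}
The $p$-primary torsion subgroup of $\Cl(R)$ is finite.
\end{lem}

\begin{proof}
By (F4), a class in this subgroup is represented by $L=Kf^{1/q}\cap R^{1/q}$. The embedding of $L$ in $R^{1/q}$ is unique up to a unit.
Let $\bar f\in\Frac(A)$ be the initial form of $f$.
By Proposition \ref{p-spec}, we have $\gr L=\Frac(A)\bar f^{1/q}\cap A^{1/q}$, and this module has class $[\frac1q\dv\bar f]$.
Since initial forms are multiplicative, $[L]\mapsto[\gr L]$ is a homomorphism to the torsion subgroup of $\Cl(A)$, which is finite.

If $\gr L$ is free, then its homogeneous generator is a unit of $A^{1/q}$, and so it has degree zero.
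Hence $L$ contains a unit of $R^{1/q}$, and this unit generates $L$.
Thus the homomorphism is injective.
\end{proof}

\subsection{Extension of torsors}\label{ss-torsors}

\begin{thm}\label{t-torsors}
Let $R$ be a klt threefold singularity in characteristic $p>41$, with regular locus $U$.
There is a torsor $P\to U$ under a finite linearly reductive group scheme $\Pi$ which satisfies (1), (2) and (3) of Theorem \ref{t-intro}.
\end{thm}

\begin{proof}
By Theorem \ref{t-CS}, the group $\Gamma=\pi_1^{\text{\'et}}(U)$ is finite of order prime to $p$.
Let $U'\to U$ be the universal cover, and let $(R',\fm')$ be the normalisation of $R$ in $U'$.
This extension spreads out to a quasi-\'etale Galois cover, of degree prime to $p$, of an \'etale neighbourhood of the singular point.
Such covers preserve klt pairs (\cite[Corollary 2.43]{Kol13}), so $R'$ is a klt threefold singularity.

Let $\Lambda$ be the $p$-primary torsion subgroup of $\Cl(R')=\Pic(U')$. It is finite by Lemma \ref{l-Cl}, and $\Gamma$ acts on it.
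Put $\Pi^0=\Spec k[\Lambda]$ and $\Pi=\Pi^0\rtimes\Gamma$. This group scheme is linearly reductive.
A $\Pi^0$-torsor over $U'$ is the spectrum of a $\Lambda$-graded algebra $\bigoplus\mathcal L_\lambda$ with invertible graded pieces.
Sending it to the map $\lambda\mapsto[\mathcal L_\lambda]$ defines a $\Gamma$-equivariant homomorphism
\[H^1(U',\Pi^0)\longrightarrow\Hom(\Lambda,\Pic U'),\]
which is surjective by Kummer theory.
Its source is killed by a power of $p$.
Averaging over $\Gamma$, we find a torsor $P\to U'$ whose class is $\Gamma$-invariant and maps to the inclusion of $\Lambda$.
Since $U'$ is reduced, $P$ has no non-trivial automorphisms.
So the action of $\Gamma$ lifts uniquely to $P$, compatibly with its action on $\Pi^0$. This makes $P\to U$ a $\Pi$-torsor.

We prove (1).
We have $R^\star=\bigoplus L_\lambda$, where $L_\lambda=H^0(U',\mathcal L_\lambda)$.
For $\lambda\neq0$ the module $L_\lambda$ is not free, so $L_\lambda L_{-\lambda}\subset\fm'$.
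Hence $\fm^\star=\fm'\oplus\bigoplus_{\lambda\ne0}L_\lambda$ is a $\Pi$-stable maximal ideal.
It is the only maximal ideal, because $(R^\star)^q\subset R'$ for large $q$.

We prove (2).
Let $Q$ be a $G$-torsor over a big open subset $U_0\subset U$, and let $U_0'$ and $P_0$ be the preimages of $U_0$.
By purity of the branch locus, $U_0'$ is simply connected.
So $Q/G^0$ has a section over $U_0'$, and the pull-back of $Q$ to $U_0'$ is induced from a $G^0$-torsor $Q'$.
It suffices to extend the pull-back $Q''$ of $Q'$ to $P_0$.

By Lemma \ref{l-inf} and Theorem \ref{t-split}, the direct image of $\MO_{Q'}$ is a direct sum of line bundles with classes in $\Lambda$.
All of these become trivial on $P_0$.
Moreover $H^0(P_0,\MO)=R^\star$, since $R^\star$ is a reflexive $R'$-module.
Hence $\mathcal B=H^0(Q'',\MO)$ is a finite free $R^\star$-algebra with an action of $G^0$.
The map of free $R^\star$-modules
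\[\mathcal B\otimes_{R^\star}\mathcal B\longrightarrow\mathcal B\otimes_kk[G^0]\]
has a determinant which is invertible on $P_0$, and therefore in $R^\star$.
So $\Spec\mathcal B$ is a $G^0$-torsor extending $Q''$.

We prove (3).
Let $\Spec\mathcal B_G\to\Spec R^\star$ be the $G$-torsor given by (2).
Then $\mathcal B_G=H^0(Q\times_{U_0}P_0,\MO)$. So $\Pi$ acts on $\mathcal B_G$, commuting with $G$, and the ring of invariants is $H^0(Q,\MO_Q)$.
The fibre over the fixed closed point is a trivial $G$-torsor, on which $\Pi$ acts by translations through a homomorphism $\rho\colon\Pi\to G$.
As $\Pi$ is linearly reductive, taking invariants in $\mathcal B_G\twoheadrightarrow k[G]$ gives a $G$-equivariant surjection
\[H^0(Q,\MO_Q)\twoheadrightarrow k[\rho(\Pi)\backslash G].\]
Thus some closed point of $\Spec H^0(Q,\MO_Q)$ has stabiliser $\rho(\Pi)$.
The closed points form a single $G(k)$-orbit, because the ring of $G$-invariants is the local ring $R$.
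\end{proof}

\begin{cor}\label{c-quot}
Assume $p>41$. Let a finite group scheme $G$ act on a normal quasi-projective threefold $Y$, freely on a big open subset.
Suppose that $(Y/G,\Delta)$ is klt for some $\Delta\ge0$.
Then the stabiliser of every closed point of $Y$ is linearly reductive.
\end{cor}

\begin{proof}
Let $R$ be the henselian local ring of $Y/G$ at a closed point.
The scheme $Y\times_{Y/G}\Spec R$ is normal, and it restricts to a $G$-torsor $Q$ over a big open subset.
It is therefore equal to $\Spec H^0(Q,\MO_Q)$, and Theorem \ref{t-intro}(3) applies.
\end{proof}

\subsection{Log del Pezzo surfaces}\label{ss-dP}
For surfaces we only need cones with $\Delta_H=0$, so the weaker bound in \eqref{e-char} suffices.

\begin{thm}\label{t-dP}
Assume $p>5$ and let $(E,B)$ be a log del Pezzo pair. Then the Nori fundamental group scheme $\pi^N(E_\reg)$ is finite and linearly reductive.
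\end{thm}

\begin{proof}
It suffices to show that the finite quotients $G$ of $\pi^N(E_\reg)$ are linearly reductive and of bounded order.
Let $Q\to E_\reg$ be the corresponding $G$-torsor.
Vector bundles on $E_\reg$ have finite-dimensional spaces of sections. So the functor from representations of $\pi^N(E_\reg)$ to vector bundles is fully faithful (\cite[Theorem 7.9]{BV15}).
In particular $H^0(Q,\MO_Q)=k$.

By Theorem \ref{t-CS} applied to $E_\reg\times\mathbb P^1$, the group $\pi_1^{\text{\'et}}(E_\reg)$ is finite of order prime to $p$.
So there are finitely many possibilities for the \'etale cover $U'=Q/G^0$, and its degree is prime to $p$.
The normalisation $E'$ of $E$ in $U'$ is log del Pezzo for the pull-back of $B$.

Since $H^0(Q,\MO_Q)=k$, the $G^0$-torsor $Q\to U'$ defines a fully faithful functor from representations of $G^0$ to vector bundles on $U'$.
Let $\mathcal V$ be in its image, and let $H$ be an ample Cartier divisor on $E'$.
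By Lemma \ref{l-inf}, the module $\bigoplus_nH^0(U',\mathcal V(nH))$ is graded $q$-trivial over $R(E',H)$ for some $q$.
By Theorem \ref{t-graded}, $\mathcal V$ is a direct sum of line bundles.
Hence $G^0$ is diagonalisable, and its character group embeds in the torsion subgroup of $\Cl(E')$.
This subgroup is finite, which completes the proof.
\end{proof}

\begin{example}\label{e-small}
Let $p\in\{2,3,5\}$, and let $E\subset\mathbb P(1,1,2,3)$ be the surface $y^2=x^3+s^5t$.
It is a del Pezzo surface whose only singularity is the rational double point $y^2=x^3+s^5$ of type $E_8^0$.
Since $H^1(E,\MO_E)=H^2(E,\MO_E)=0$, the group $H^1(E_\reg,\MO)$ is the second local cohomology group at this point.
It contains the non-zero class $[y/xs]$, which is killed by Frobenius.
This gives a non-trivial $\alpha_p$-torsor over $E_\reg$, so $\pi^N(E_\reg)$ is not linearly reductive.

Now let $R$ be the henselian local ring of $E\times\mathbb A^1$ at a singular closed point.
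The class stays non-zero in $H^1(U,\MO_U)$ by faithful flatness.
It stays non-zero on any linearly reductive torsor $P\to U$, because $\MO_U$ is a direct summand of the direct image of $\MO_P$.
So the pulled back $\alpha_p$-torsor cannot extend to the affine scheme $\Spec H^0(P,\MO_P)$, and Theorem \ref{t-intro} fails for $R$.
\end{example}

\end{document}
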